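# Iterating the Benjamini–Hochberg procedure controls the false discovery rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2006, Benjamini, Krieger and Yekutieli proposed a multiple-stage step-up procedure. It reruns the Benjamini–Hochberg (BH) procedure at increasing levels until no new rejection appears. They did not prove that it controls the false discovery rate (FDR). We prove that it does under independence, for every number $m$ of hypotheses and every level $q$.

We also prove control for a more powerful procedure: run BH at the full level $q$, replace $m$ by $m-(1-q)R$, where $R$ is the current number of rejections, and repeat. We give an exact formula for its FDR in Dirac-uniform configurations. There the FDR is exponentially close to $q$ whenever the proportion of true nulls exceeds $q$. These results follow from a new inequality for BH at a data-dependent level.

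## 1. The problem and previous results

Let $p=(p_1,\dots,p_m)\in[0,1]^m$ be p-values with order statistics $p_{(1)}\le\dots\le p_{(m)}$, and fix $q\in(0,1)$. Let $H_0\subseteq[m]=\{1,\dots,m\}$ index the true nulls. Write $m_0=|H_0|$, $m_1=m-m_0$ and $\pi_0=m_0/m$. For a rejection set $S$,
$$
\mathrm{FDP}(S)=\frac{|S\cap H_0|}{|S|\vee1},\qquad \mathrm{FDR}(S)=\mathbb E\,\mathrm{FDP}(S).
$$
Our only assumption is
$$
\mathbb P\big(p_i\le t\mid (p_j)_{j\ne i}\big)\le t\quad\text{a.s., for all } i\in H_0,\ t\in[0,1]. \tag{A}
$$
It holds when the null p-values are valid, mutually independent, and independent of the non-null ones. The null p-values may be discrete or conservative. The non-null ones may have any joint law.

The BH procedure [1] has FDR at most $\pi_0q$. To recover the factor $\pi_0$, Benjamini, Krieger and Yekutieli (BKY) [2] proposed applying it repeatedly. Their **multiple-stage step-up procedure** rejects the hypotheses with the $k$ smallest p-values, where
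$$
k=\max\Big\{i\le m:\ \text{for all } j\le i \text{ there is } l\ge j \text{ with } p_{(l)}\le \frac{ql}{m+1-j(1-q)}\Big\}, \tag{1}
$$
and $k=0$ if there is no such $i$. The problem is whether this procedure has FDR at most $q$.

The best previous results known to me are as follows.

* **Two stages.** BKY [2] proved control for a two-stage procedure that uses the reduced level $q/(1+q)$.
* **The step-down simplification.** Gavrilov, Benjamini and Sarkar (GBS) [3] proved control for the smaller procedure obtained by requiring $l=j$ in (1). They record in [3, §2] that BKY gave no proof for either version. To my knowledge, the question for (1) itself has remained open.
* **The optimal rejection curve.** Finner, Dickhaus and Roters [4] introduced the asymptotically optimal critical values $qr/(m-(1-q)r)$. Stepwise tests with these values need adjustment in finite samples; see [3, 5, 6]. Neuvial [7] interpreted such procedures, asymptotically, as fixed points of iterated two-stage procedures.
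* **Uniform improvements of BH.** The two-stage BKY procedure, the GBS procedure and the procedure of Storey, Taylor and Siegmund [8] can all reject less than BH. Procedures that never do so include minimally adaptive BH [9], closed BH [10] and anchored BH [11]. These three are also valid under positive regression dependence (PRDS). Section 7 compares them with our procedure.

## 2. Results

For a *slope* $c\in(0,1/m)$, let
$$
B_c(p)=\max\{l:\ p_{(l)}\le cl\},\qquad S_c(p)=\{i:\ p_i\le cB_c(p)\},
$$
with $B_c=0$ if there is no such $l$. Thus $S_c$ is the rejection set of BH at level $cm$, and $|S_c|=B_c$.

Given slopes $0<c_0\le\dots\le c_{m-1}<1/m$, put $c_m=c_{m-1}$ and define
$$
R_0=0,\qquad S^{(n)}=S_{c_{R_{n-1}}}(p),\qquad R_n=|S^{(n)}|\qquad(n\ge1). \tag{2}
$$
The sets $S^{(n)}$ increase with $n$ and are constant for $n\ge m$. Write $S^{(\infty)}$ for the final set and $R_\infty$ for its size.

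**Theorem 1 (FDR control).** *Assume (A), and suppose that*
$$
c_r\le c_r^*:=\frac{q}{m-(1-q)r}\qquad(0\le r\le m-1).
$$
*Then $\mathrm{FDR}(S^{(n)})\le q$ for every $n\in\{1,2,\dots,\infty\}$. In particular, the BKY procedure (1) controls the FDR at level $q$.*

Call $S^{(\infty)}$ with the slopes $c_r=c_r^*$ **iterated BH (IBH)**. It has no tuning parameter, and its first stage is exactly BH at level $q$. For every data set,
$$
\text{BH}\subseteq\text{IBH},\qquad \text{GBS}\subseteq\text{multiple-stage BKY}\subseteq\text{IBH}. \tag{3}
$$
If IBH makes $R$ rejections, it rejects exactly the p-values that are at most $qR/(m-(1-q)R)$. This is the unadjusted critical value of [4].

The gain over BH need not vanish as $m$ grows. If BH at level $0.05$ rejects 30% of the hypotheses, the second stage of IBH already runs BH at level about $0.07$. As an extreme case, let $p_{(l)}=l\,c^*_{l-1}$ for all $l$. Then IBH rejects all $m$ hypotheses, BH rejects one, and GBS and both BKY procedures reject none.

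In a *Dirac-uniform configuration*, the non-null p-values are $0$ and the null ones are independent and uniform.

**Theorem 2 (sharpness).** *In every Dirac-uniform configuration, IBH satisfies*
$$
\mathrm{FDR}=q\,\big[1-(1-\pi_0)\,\mathbb P(R_\infty=m)\big]. \tag{4}
$$
*If $\pi_0>q$, then*
$$
\mathbb P(R_\infty=m)\le 2e^{-m(\pi_0-q)^4/2}. \tag{5}
$$
*If $q<\pi_0<1$, any procedure that contains IBH and has FDR at most $q$ in this configuration makes, in expectation, at most $2qm\,e^{-m(\pi_0-q)^4/2}$ additional rejections.*

Both theorems follow from a general inequality. Let $p^i$ denote $p$ with its $i$th coordinate replaced by $1$; we call this *deleting* $i$. All functions on $[0,1]^m$ below are bounded and Borel. Call such a function $f$

* **monotone** if $f(p^i)\le f(p)$ for all $p$ and all $i\in H_0$;
* **$c$-local** if $f(p^i)=f(p)$ for all $p$ and all $i\in H_0\setminus S_c(p)$.

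**Theorem 3 (BH at a data-dependent level).** *Assume (A). Let $0<c_0\le\dots\le c_K<1/m$ and $\kappa:[0,1]^m\to\{0,\dots,K\}$. Suppose that, for each $k$, the indicator $\mathbf 1\{\kappa>k\}$ is monotone and $c_k$-local. Put $C=c_{\kappa(p)}$, $S=S_C(p)$ and $R=|S|$. Then*
$$
\mathbb E\Big[\big(1-\mathrm{FDP}(S)\big)\,\frac{1-CR}{1-Cm}\Big]\ \ge\ 1. \tag{6}
$$
*Equality holds in every Dirac-uniform configuration.*

Informally, the decision to raise the level may use only the current discoveries, and deleting a discovery must not encourage it.

### The idea of the proof

We start from the key step of Döhler, Durand and Roquain [12], used there for discrete tests. Leave out one null p-value, and exchange the event that it is rejected for the event that it is not. The cost is an odds factor $F(t)/(1-F(t))$, where $F$ is its distribution function. The sum over the unknown null set is then bounded by a sum over the unrejected hypotheses. Their argument builds on [3, 5] and on the leave-one-out lemma of [13].

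Applied directly to (1), this step loses too much. One extra p-value can trigger a long step-up jump, which makes the odds factor too large. Instead, we apply the exchange at each *fixed* slope, with an arbitrary local weight (Section 3). We then construct suitable weights by deleting false discoveries at random, and show that they sum over the slopes to at least one (Sections 4 and 5).

## 3. The exchange at a fixed slope

**Lemma 4.** *Let $0<c\le c'<1/m$.*

1. *If $p'\le p$ coordinatewise, then $S_c(p)\subseteq S_{c'}(p')$. In particular, a $c$-local function is $c'$-local.*
2. *If $i\in S_c(p)$, then $p_i<1$. If $i\notin S_c(p)$, then $S_c(p^i)=S_c(p)$.*
3. *Let $L_i\ge1$ be the value of $B_c$ after $p_i$ is replaced by $0$. Then $i\in S_c(p)$ if and only if $p_i\le cL_i$. In that case $B_c(p)=L_i$.*

*Proof.* These facts are standard. Call $A\subseteq[m]$ *feasible* for $(c,p)$ if $p_j\le c|A|$ for all $j\in A$. A union of feasible sets is feasible, and $S_c(p)$ is the largest feasible set. This gives part 1.

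For part 2, a rejected p-value is at most $cm<1$. If $i\notin S_c(p)$, then $S_c(p)$ remains feasible for $(c,p^i)$, so $S_c(p)\subseteq S_c(p^i)$. Part 1 gives the reverse inclusion.

For part 3, let $A$ be the rejection set after $p_i$ is replaced by $0$. Then $i\in A$, $|A|=L_i$ and $S_c(p)\subseteq A$. If $p_i\le cL_i$, then $A$ is feasible for $(c,p)$, so $S_c(p)=A$. Conversely, $i\in S_c(p)$ implies $p_i\le cB_c(p)\le cL_i$. ∎

Define
$$
(T_cf)(p)=\frac1{B_c(p)\vee1}\sum_{i\in S_c(p)\cap H_0}f(p^i),\qquad w_c(p)=1-\mathrm{FDP}(S_c(p)).
$$
The operator $T_c$ is linear and *positive*: it maps nonnegative functions to nonnegative functions. Also $w_c=1-T_c1$.

**Lemma 5 (exchange).** *Assume (A). If $f\ge0$ is $c$-local, then*
$$
(1-cm)\,\mathbb E f\ \le\ \mathbb E\big[(1-cB_c)(f-T_cf)\big]. \tag{7}
$$
*Equality holds in Dirac-uniform configurations.*

*Proof.* Fix $i\in H_0$. Write $\mathbb E_i$ and $\mathbb P_i$ for conditioning on $(p_j)_{j\ne i}$. The quantities $L_i$, $t_i:=cL_i<1$ and $f(p^i)$ are functions of these coordinates. By Lemma 4(3) and two uses of (A),
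$$
\begin{aligned}
\mathbb E_i\Big[\mathbf 1\{i\in S_c\}\,\frac{1-cB_c}{B_c\vee1}\,f(p^i)\Big]
&=\mathbb P_i(p_i\le t_i)\,\frac{1-t_i}{L_i}\,f(p^i)\\
&\le c\,(1-t_i)\,f(p^i)\\
&\le c\,\mathbb P_i(p_i>t_i)\,f(p^i)\\
&=c\,\mathbb E_i\big[\mathbf 1\{i\notin S_c\}\,f(p)\big].
\end{aligned}
$$
The last line uses the locality of $f$. Take expectations and sum over $i\in H_0$:
$$
\mathbb E\big[(1-cB_c)\,T_cf\big]\le c\,\mathbb E\big[|H_0\setminus S_c|\,f\big]\le c\,\mathbb E\big[(m-B_c)f\big].
$$
Since $(1-cB_c)-c(m-B_c)=1-cm$, this is (7).

In a Dirac-uniform configuration, both uses of (A) are equalities. Every non-null is rejected, so $|H_0\setminus S_c|=m-B_c$ as well. ∎

## 4. Random deletion

This section uses no assumption on the law of $p$.

By Lemma 4(2), each deletion in $T_c$ reduces the number of coordinates below $1$. Hence $T_c^{m+1}=0$, and $I-T_c$ has the positive inverse
$$
G_c=I+T_c+\dots+T_c^m.
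$$
Define $Q_c\varphi=G_c(w_c\varphi)$. Equivalently, $h=Q_c\varphi$ is the unique solution of
$$
h=w_c\varphi+T_ch. \tag{8}
$$

The operator $Q_c$ has a simple interpretation. Run BH with slope $c$ and pick a discovery uniformly at random. If it is a false discovery, delete it and start again. If it is a true discovery, or if there are no discoveries, stop. Then $Q_c\varphi(p)$ is the expected value of $\varphi$ at the final vector.

**Lemma 6.** *The operator $Q_c$ is linear and positive, and $Q_c1=1$. Moreover:*

1. *If $\varphi$ is $c$-local, so is $Q_c\varphi$.*
2. *If $\varphi$ is monotone, then $Q_c\varphi\le\varphi$.*

*Proof.* Linearity and positivity are clear, and $Q_c1=G_c(I-T_c)1=1$.

For part 1, the function $w_c$ is $c$-local by Lemma 4(2). It therefore suffices to show that $T_c$ preserves $c$-locality. Let $f$ be $c$-local and let $j\in H_0\setminus S_c(p)$. Then $S_c(p^j)=S_c(p)$. For each $i\in S_c(p)\cap H_0$, Lemma 4(1) gives $j\notin S_c(p^i)$, and so
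$$
f((p^j)^i)=f((p^i)^j)=f(p^i).
$$
Thus $T_cf(p^j)=T_cf(p)$.

For part 2, monotonicity gives $T_c\varphi\le(1-w_c)\varphi$, that is, $w_c\varphi\le(I-T_c)\varphi$. Apply $G_c$. ∎

The next lemma links different slopes. Raising the slope adds false discoveries, whose deletion does not affect a $c$-local function. It also adds true discoveries, which can only stop the deletions sooner.

**Lemma 7 (comparison).** *Let $0<c\le c'<1/m$, and let $\varphi$ be monotone and $c$-local. Then*
$$
Q_{c'}\varphi\ge Q_c\varphi\quad\text{pointwise}.
$$
*Equality holds on $Z=\{p:\ p_j=0\text{ for all }j\notin H_0\}$.*

*Proof.* Let $h=Q_c\varphi$. By Lemma 6, $h$ is $c$-local and $h\le\varphi$. For $d\in\{c,c'\}$, put
$$
g_d=w_d\varphi+T_dh-h.
$$
By (8), $g_c=0$. From the definitions,
$$
B_d(p)\,g_d(p)=|S_d(p)\setminus H_0|\,\big(\varphi(p)-h(p)\big)+\sum_{i\in S_d(p)\cap H_0}\big(h(p^i)-h(p)\big), \tag{9}
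$$
where both sides are zero if $B_d(p)=0$.

Subtract (9) for $d=c$ from (9) for $d=c'$, recalling that $S_c(p)\subseteq S_{c'}(p)$. Every null $i\in S_{c'}(p)\setminus S_c(p)$ has $h(p^i)=h(p)$, because $h$ is $c$-local. Therefore
$$
B_{c'}(p)\,g_{c'}(p)=\big|(S_{c'}(p)\setminus S_c(p))\setminus H_0\big|\,\big(\varphi(p)-h(p)\big)\ \ge\ 0. \tag{10}
$$
If $B_{c'}(p)=0$, then also $B_c(p)=0$, and $g_{c'}(p)=\varphi(p)-h(p)=g_c(p)=0$. Hence $g_{c'}\ge0$ everywhere, and
$$
Q_{c'}\varphi-h=G_{c'}\big(w_{c'}\varphi-(I-T_{c'})h\big)=G_{c'}g_{c'}\ \ge\ 0.
$$

On $Z$, all non-nulls already lie in $S_c(p)$. The right side of (10) then vanishes, so $g_{c'}=0$ on $Z$. Deleting a null maps $Z$ into $Z$, and therefore $G_{c'}g_{c'}=0$ on $Z$. ∎

## 5. Proof of Theorem 3

Let $\varphi_k=\mathbf 1\{\kappa>k\}$ for $-1\le k\le K$, so that $\varphi_{-1}=1$ and $\varphi_K=0$. For $0\le k\le K$, define
$$
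f_k=Q_{c_k}\mathbf 1\{\kappa=k\}=Q_{c_k}(\varphi_{k-1}-\varphi_k).
$$
Both $\varphi_{k-1}$ and $\varphi_k$ are $c_k$-local, by hypothesis and Lemma 4(1). By Lemma 6, $f_k$ is nonnegative and $c_k$-local.

By (8), $f_k-T_{c_k}f_k=w_{c_k}\mathbf 1\{\kappa=k\}$. Lemma 5 therefore gives
$$
\mathbb E f_k\ \le\ \mathbb E\Big[\mathbf 1\{\kappa=k\}\,\big(1-\mathrm{FDP}(S)\big)\frac{1-CR}{1-Cm}\Big]. \tag{11}
$$
On the other hand, regrouping terms and applying Lemma 7 gives, pointwise,
$$
\sum_{k=0}^Kf_k=Q_{c_0}1+\sum_{k=0}^{K-1}\big(Q_{c_{k+1}}\varphi_k-Q_{c_k}\varphi_k\big)\ \ge\ 1. \tag{12}
$$
Summing (11) over $k$ and using (12) proves (6).

In a Dirac-uniform configuration, (11) is an equality by Lemma 5. Since $p\in Z$ almost surely, (12) is an equality by Lemma 7. ∎

## 6. Proofs of Theorems 1 and 2

### The iteration

The map $r\mapsto B_{c_r}(p)$ on $\{0,\dots,m\}$ is nondecreasing, and $R_1\ge R_0=0$. Hence $R_n$ increases strictly until it reaches a fixed point, which takes at most $m$ steps. The sets $S^{(n)}$ are nested by Lemma 4(1). We claim that
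$$
R_\infty=\min\{r\in\{0,\dots,m\}:\ B_{c_r}(p)\le r\}. \tag{13}
$$
Let $r^\circ$ denote this minimum. If $R_n\le r^\circ$, then $R_{n+1}\le B_{c_{r^\circ}}\le r^\circ$, so $R_\infty\le r^\circ$. Conversely, $B_{c_{R_\infty}}=R_\infty$ gives $r^\circ\le R_\infty$.

Now take
$$
c_r=\frac{q}{m+1-(r+1)(1-q)}=\frac q{m+q-(1-q)r}\ <\ c_r^*\qquad(0\le r\le m-1).
$$
The condition on $j$ in (1) says exactly that $B_{c_{j-1}}\ge j$. By (13), the number $k$ in (1) equals $R_\infty$. So the BKY procedure is $S^{(\infty)}$ for these slopes.

By (13), $R_\infty$ is nondecreasing in the slopes, so IBH contains the BKY procedure. Requiring $l=j$ in (1) can only decrease $k$. Finally, $c_0^*=q/m$. This proves (3).

### Proof of Theorem 1

Note that $c_r^*<1/m$ for $r\le m-1$, since $m-(1-q)r>qm$. Because the iteration stabilizes, it suffices to treat finite $n$. We apply Theorem 3 with $K=m$ and $\kappa=R_{n-1}$, so that $S=S^{(n)}$.

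*Monotonicity.* By Lemma 4(1) and induction on $j$, we have $R_j(p^i)\le R_j(p)$ for all $j$.

*Locality.* Let $i\notin S_{c_k}(p)$, and suppose that $R_j(p)=R_j(p^i)=r\le k$. Then $i\notin S_{c_r}(p)$ by Lemma 4(1), so $R_{j+1}(p)=R_{j+1}(p^i)$ by Lemma 4(2). The two sequences therefore agree up to and including the first time either exceeds $k$. Both are nondecreasing, so
$$
R_{n-1}(p)>k\iff R_{n-1}(p^i)>k.
$$

Thus (6) holds. It remains to bound the weight in (6). If $\kappa=r<m$, then $R\ge r$ and
$$
\frac{1-CR}{1-Cm}\le\frac{1-c_rr}{1-c_rm}\le\frac1{1-q}. \tag{14}
$$
The second inequality is equivalent to $c_r\,(m-(1-q)r)\le q$. If $\kappa=m$, then $R=m$ and the weight equals $1$. Hence (6) gives
$$
1\le\frac{1-\mathrm{FDR}(S^{(n)})}{1-q},
$$
that is, $\mathrm{FDR}(S^{(n)})\le q$. ∎

### Proof of Theorem 2

*The exact formula.* Take $c_r=c_r^*$ and $n=m+1$ in the preceding proof, so that $\kappa=R=R_\infty$. Write $\eta=\mathbb P(R=m)$.

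On $\{R<m\}$, both inequalities in (14) are equalities. On $\{R=m\}$, the weight is $1$ and $1-\mathrm{FDP}=1-\pi_0$. The equality case of Theorem 3 therefore reads
$$
1=\frac{1-\mathrm{FDR}-(1-\pi_0)\eta}{1-q}+(1-\pi_0)\eta.
$$
Rearranging gives (4).

*The exponential bound.* Suppose $\pi_0>q$, and put
$$
\rho=1-\frac{\pi_0-q}{2(1-q)}\in[1/2,1),\qquad r=\lfloor\rho m\rfloor\le m-1.
$$
Then $1-(1-q)\rho=(\pi_0+q)/2$, so
$$
m_0c_r^*\le\frac{2q\pi_0}{\pi_0+q}<1.
$$
Let $N_0(t)$ be the number of null p-values that are at most $t$. If $R_\infty=m$, then (13) gives $l:=B_{c_r^*}\ge r+1>\rho m$. At $t=c_r^*l$ we have $m_1+N_0(t)=l$. Hence
$$
\begin{aligned}
N_0(t)-m_0t&=l\,(1-m_0c_r^*)-m_1\\
&>m\Big[\rho\Big(1-\frac{2q\pi_0}{\pi_0+q}\Big)-(1-\pi_0)\Big]\\
&=\frac{m(\pi_0-q)^2}{2(1-q)(\pi_0+q)}\ \ge\ \frac{m(\pi_0-q)^2}2.
\end{aligned}
$$
The last step uses $(1-q)(\pi_0+q)\le1-q^2\le1$.

The Dvoretzky–Kiefer–Wolfowitz inequality with Massart's constant [14] states that, for $m_0$ independent uniform variables and $x>0$,
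$$
\mathbb P\Big(\sup_t|N_0(t)-m_0t|>x\Big)\le2e^{-2x^2/m_0}.
$$
Taking $x=m(\pi_0-q)^2/2$ and using $m_0\le m$ gives (5).

*Additional rejections.* Let $m_1\ge1$. Suppose $S'\supseteq S^{(\infty)}$ has FDR at most $q$, and write $R'=|S'|$. Both sets contain every non-null, so
$$
\mathrm{FDP}(S')-\mathrm{FDP}(S^{(\infty)})=\frac{m_1}{R}-\frac{m_1}{R'}\ge\frac{m_1}{m^2}(R'-R).
$$
By (4), the expectation of the left side is at most $q\eta m_1/m$. Thus $\mathbb E(R'-R)\le qm\eta$, and (5) completes the proof. ∎

## 7. Scope of the results

**Assumption (A) cannot be replaced by PRDS in Theorem 1.** Let $m=3$, $H_0=\{1,2\}$, $p_3=0$ and $q=0.05$. Put $a=2c_1^*=2/41$ and $\theta=3c_2^*=3/22$. With probability $\theta$, draw $p_1,p_2$ independently and uniformly from $[0,\theta]$. Otherwise draw them independently and uniformly from $(\theta,1]$.

Each null p-value is uniform, and its conditional law is stochastically increasing in the other. So PRDS holds. IBH rejects all three hypotheses whenever $\min(p_1,p_2)\le a$. Therefore
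$$
\mathrm{FDR}\ge\tfrac23\big(2a-a^2/\theta\big)>0.053>q.
$$
The same bound holds for any procedure that contains IBH. Consequently, no procedure that is valid under PRDS, including those of [9, 10, 11], can always contain IBH. In the other direction, I do not claim that IBH always contains those procedures, or the procedure of [8].

**Monotonicity cannot be dropped from Theorem 3.** Let $m=2$ and $0<2c_0<c_1<1/2$. Let $p_1$ be a uniform null p-value and let $p_2=c_1$ be non-null. Use slope $c_0$ if it yields a rejection, and slope $c_1$ otherwise. This rule is local but not monotone. The left side of (6) equals
$$
\tfrac12(2c_1-c_0)+(1-c_1)=1-c_0/2<1.
$$
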